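\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The size and frequency of large short character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every large prime $q$ and $C\log q\log_2q\le x\le\exp(\sqrt{\log q})$, some non-principal character sum of length $x$ is at least as large as the number of $y$-friable integers up to $x$, where $y=\frac12\log q\log_2q$. The factor $\frac12$ can be replaced by a function of the length which grows to $(\frac12+o(1))\log_3q$, and the modulus may be arbitrary once $\log x\ge(\log q)^\epsilon$. This improves results of Munsch and of Dong, Zhao and Zhou. For almost all primes, $\log x=(\log q)^\sigma$ with $0<\sigma<1/2$, and small $c$, we also find the exact exponent of the number of characters reaching the level $y=c\log q\log_2q$.
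\end{abstract}

\maketitle

\section{Introduction}

For a Dirichlet character $\chi$ modulo $q$, let $S_\chi(x)=\sum_{n\le x}\chi(n)$. Upper bounds for these sums, starting with that of P\'olya and Vinogradov, control the distribution of power residues and primitive roots. This note concerns the limits of such bounds, that is, lower bounds for
$$\Delta(x,q)=\max_{\chi\ne\chi_0}|S_\chi(x)|.$$
We denote the $j$-fold logarithm by $\log_j$ and put
$$L=\log q\,\log_2q.$$
Granville and Soundararajan \cite{GS} studied $\Delta(x,q)$ by means of high moments, and Hough \cite{Hough} sharpened their results with the resonance method of Soundararajan \cite{Sound}. For $\log x\ge(\log q)^{1/2+\epsilon}$, de la Bret\`eche and Tenenbaum \cite{Gal} obtained
\begin{equation}\label{BT}
\Delta(x,q)\ge\sqrt x\exp\Bigg((\sqrt2+o(1))\sqrt{\frac{\log(q/x)\log_3(q/x)}{\log_2(q/x)}}\Bigg).
\end{equation}

Shorter sums should be governed by friable integers. Let $\cS(x,y)$ be the set of $n\le x$ with no prime factor above $y$. We write $\Psi(x,y)$ for its size, $\Psi(x,y;f)$ for the sum of $f$ over it, and $\Psi_q(x,y)=\Psi(x,y;\chi_0)$. According to \cite[Conjecture 1]{GS}, there is a constant $A$ such that, for $\chi\neq\chi_0$,
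$$S_\chi(x)=\Psi(x,y;\chi)+o(\Psi_q(x,y)),\qquad y=(\log q+\log^2x)(\log_2q)^A.$$
One therefore looks for the largest level $y$ for which $\Delta(x,q)\ge\Psi(x,y)$. For $q$ prime and $\log x\le\sqrt{\log q}$, Munsch \cite{Munsch} reached
\begin{equation}\label{Munsch}
y=\Big(\frac14+o(1)\Big)\frac{L}{\max\{\log_2x-\log_3q,\ \log_3q\}}.
\end{equation}
The best results so far are due to Dong, Zhao and Zhou \cite{DZZ}. They observe that a factor $1-o(1)$ is needed in front of $\Psi$ when $x$ is very small, and with this factor they replace $\frac14$ by $1$ in \eqref{Munsch}. They obtain $y=cL$ for $(\log q)^\epsilon\le\log x\le\sqrt{\log q}$, with an unspecified $c=c(\epsilon)>0$, and a bound of the same strength when $x$ is a fixed power of $\log q$. For almost all primes and $\log x\ge\sqrt{\log q}$ they obtain $y\sim\frac12L\log_3q$, with secondary terms and with odd characters.

We prove a single bound covering the whole range, for every prime. Our resonator is a product over primes, and the principal character is harmless as long as the total entropy of the factors stays below $\log q$. We optimize the factor at each prime under this constraint. The resulting weighted sum is then compared with $\Psi(x,y)$ by a positivity argument which is uniform in $x$. The construction builds on the long resonators of \cite{AMM,Munsch} and the sparse resonators of \cite{BS,Gal}. Resonators on fractions, truncated according to their weight, are used in \cite{DZZ}, and a similar entropy optimization for values of $L$-functions appears in \cite{Small}.

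Let $\cG$ be the set of finitely supported $g:\Z\to[0,1]$ with $\sum_kg(k)^2=1$. For $\lambda\geq0$ put
$$\tau(g)=\sum_kg(k)g(k+1),\qquad H(g)=\sum_kg(k)^2\log\frac1{g(k)^2},\qquad E(\lambda)=\sup_{g\in\cG}\big(\lambda\tau(g)-H(g)\big),$$
and define
\begin{equation}\label{kappa}
\kappa(\sigma)=\Big(\frac\sigma{1-\sigma}\int_0^\infty E(t^{\sigma-1})\,dt\Big)^{(1-\sigma)/\sigma}\qquad(0<\sigma<1/2).
\end{equation}
We shall see that $\kappa$ extends to a continuous non-decreasing function on $[0,1/2)$, with
\begin{equation}\label{values}
\kappa(0)>0.538,\qquad\kappa(\sigma)\sim\frac12\log\frac1{1-2\sigma}\quad(\sigma\to1/2).
\end{equation}

\begin{theorem}\label{main}
Let $q\to\infty$ through the primes, and suppose that
\begin{equation}\label{range}
x/L\to\infty,\qquad\log x\le\sqrt{2L\log_3q}.
\end{equation}
Put $\sigma=\min\big\{\frac{\log_2x}{\log_2q},\ \frac12-\frac1{\log_2q}\big\}$. Then
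$$\Delta(x,q)\ge\Psi\big(x,(1+o(1))\,\kappa(\sigma)\log q\log_2q\big).$$
More precisely, for each fixed $0<\theta<1$, at least $q^{1-\theta-o(1)}$ characters modulo $q$ satisfy $|S_\chi(x)|\ge\Psi(x,\theta\kappa(\sigma)L)$.
\end{theorem}

In particular, the denominator in \eqref{Munsch} can be removed.

\begin{cor}\label{half}
There is an absolute constant $C$ such that, for all large primes $q$ and $CL\le x\le\exp(\sqrt{\log q})$,
$$\Delta(x,q)\ge\Psi\big(x,\tfrac12\log q\log_2q\big).$$
\end{cor}

Between the powers of $\log q$ and $\exp((\log q)^\epsilon)$, this raises the level in \cite{DZZ} by a factor $\gg\log_3q$. By \eqref{values}, the gain is also unbounded as $\sigma\to1/2$.

\begin{cor}\label{edge}
For all large primes $q$ and $\sqrt{\log q}\le\log x\le\sqrt{2L\log_3q}$,
$$\Delta(x,q)\ge\Psi\big(x,(\tfrac12+o(1))\log q\log_2q\log_3q\big).$$
\end{cor}

At the top of this range the right side is $\sqrt x\exp((\sqrt2+o(1))\sqrt{\log q\log_3q/\log_2q})$, by \eqref{saddle} below. Thus Theorem \ref{main} ends with the bound \eqref{BT}, constant included.

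For composite $q$, the results of \cite{Munsch,DZZ} have a level of the order of \eqref{Munsch} and the smaller count $\Psi_q$. Both losses can be avoided unless $x$ is very short.

\begin{theorem}\label{allq}
Fix $\epsilon>0$. If $\log x\ge(\log q)^\epsilon$, then Theorem \ref{main} and its corollaries hold for all large integers $q$.
\end{theorem}

Our last result shows that $L$ is the true scale for large character sums, and gives the optimal constant for their frequency. Let $I_k$ denote the modified Bessel functions, and define $\kappa^*(\sigma)$ by \eqref{kappa} with $\log I_0$ in place of $E$. Integrals of this type govern the tails of $L$-values \cite{GSzeta,Lamzouri}.

\begin{theorem}\label{freq}
Fix $0<\sigma<1/2$ and $\epsilon>0$, and let $\log x=(\log Q)^\sigma$. Let $N_q(c)$ be the number of $\chi$ modulo $q$ with $|S_\chi(x)|\ge\Psi(x,c\log Q\log_2Q)$. There are $\theta^*=\theta^*(\sigma)>0$ and $C=C(\sigma,\epsilon)$ with the following property. For each fixed $0<\theta<\theta^*$,
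\begin{gather}
q^{1-\theta-\epsilon}\le N_q(\theta\kappa^*(\sigma))\le q^{1-\theta+\epsilon},\label{exact}\\
N_q(C)\le q^{2\sigma+\epsilon},\label{thin}
\end{gather}
for all but $O(Q^{1-\delta})$ primes $q\in(Q,2Q]$, where $\delta=\delta(\sigma,\epsilon,\theta)>0$.
\end{theorem}

\begin{remark}
Extrapolating \eqref{exact} to $\theta=1$ suggests that $\Delta(x,q)=\Psi(x,(\kappa^*(\sigma)+o(1))L)$ for almost all primes. We do not prove this. The upper bound \eqref{thin} leaves exceptional characters, and Theorem \ref{main} has $\kappa$ in place of $\kappa^*$. For comparison with \eqref{values}, $\kappa^*(0)=0.915\ldots$. The gap is analogous to the one in coding theory between the linear programming bound \cite{MRRW} and the performance of random codes.
\end{remark}

Section 2 compares weighted sums over friable integers with $\Psi(x,y)$. The theorems and corollaries are proved in Section 3.

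\section{Some results about weighted friable numbers}

Let $q\to\infty$, let $x$ satisfy \eqref{range}, and let $\sigma$ be as in Theorem \ref{main}. We put
$$u=\frac{\log x}{\log L},\qquad v=\frac{u\log2u}{\log L},\qquad z=\eta L,$$
where $0<\eta<1/2$ is fixed. After passing to a subsequence, we may assume that $\sigma\to\sigma_0\in[0,1/2]$, and that $u$ is either bounded or tends to infinity. We always take $q$ large in terms of the fixed parameters.

The saddle point $\alpha(t,y)$ is defined by $\sum_{p\le y}\log p/(p^\alpha-1)=\log t$. It decreases with $t$. For large $y\le t$ with $\log t\le y^{2/3}$, and $u'=\log t/\log y$, we have
\begin{align}
y^{1-\alpha(t,y)}&\asymp u'\log2u',\label{alpha}\\
\Psi(ct,y)&=c^{\alpha(t,y)}\Psi(t,y)\big(1+O(1/u')\big)&&(1\le c\le y),\label{local}\\
\Psi(t/d,y)&\ll d^{-\alpha(t,y)}\Psi(t,y)&&(d\ge1).\label{upper}
\end{align}
See \cite[Section 3 and Theorem 3]{HT} and \cite[Th\'eor\`eme 2.4]{BTstat}. If $\sigma_0>0$, $y=L^{1+o(1)}$ and $\alpha=\alpha(x,y)$, then $\Psi(x,y)\asymp x^\alpha(\log x\log y)^{-1/2}\prod_{p\le y}(1-p^{-\alpha})^{-1}$ by \cite[Theorems 1 and 2]{HT}. The prime number theorem then gives
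\begin{equation}\label{saddle}
y^{1-\alpha}\sim\sigma_0\log x,\qquad\Psi(x,y)=x^\alpha e^{u+o(u)}.
\end{equation}

The first lemma shows that a small change of level absorbs a factor $e^{o(v)}$, even when $v\to0$.

\begin{lemma}\label{growth}
Fix $0<\delta<1$. If $z\le y\le\min(x,L\log_3q)$, then $\Psi(x,y)\ge e^{c_0\delta v}\Psi(x,(1-\delta)y)$, where $c_0>0$ is absolute.
\end{lemma}

\begin{proof}
For $(1-\delta)y<p\le y$ we have $\Psi(x/p,p)\gg\Psi(x,p)(u\log2u)/p$. This follows from \eqref{alpha} and \eqref{local} if $x\ge p^2$, and from $\Psi(x/p,p)=\lfloor x/p\rfloor$ otherwise. Hence, with $c>0$ absolute,
$$\Psi(x,p-1)=\Psi(x,p)-\Psi(x/p,p)\le\Psi(x,p)\exp\big(-c(u\log2u)/p\big).$$
Multiply these inequalities and use $\sum1/p\gg\delta/\log L$.
\end{proof}

\begin{lemma}\label{small}
Let $\delta>0$, and let $r$ be multiplicative with $r(p^k)\ge\exp(-\delta k^2\sqrt{p/z})$ for $p\le z$ and $k\ge1$. Then $\Psi(t,z;r)\ge e^{-O(\delta v)}\Psi(t,z)$ for $1\le t\le x$, with an absolute implied constant.
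\end{lemma}

\begin{proof}
Let $\alpha=\min(1,\alpha(x,z))\ge1/3$. The proportion of $n\in\cS(t,z)$ divisible by $p^k$ is $\ll p^{-k\alpha}$, by \eqref{upper} if $t\ge z$ and trivially otherwise. Also $p^{1-\alpha}\ll u\log2u$ for $p\le z$, by \eqref{alpha}. So the mean of $-\log r(n)$ over $\cS(t,z)$ is at most a constant times
$$\delta\sum_{p\le z}\sqrt{p/z}\;p^{-\alpha}\ll\frac{\delta u\log2u}{\sqrt z}\sum_{p\le z}\frac1{\sqrt p}\ll\delta v.$$
The lemma follows from Jensen's inequality.
\end{proof}

For the primes above $z$, we reduce the comparison to a linear inequality.

\begin{lemma}\label{compare}
Let $2z\le y\le L\log_3q$ and $P\le z^2$. If $\sigma_0<1/2$, assume that $y/L$ and $P/L$ are bounded. Let $w$ be multiplicative, with values in $[0,1]$, and supported on squarefree products of primes in $(z,P]$. Suppose that, for some fixed $c>0$,
\begin{equation}\label{linear}
\sum_pw(p)p^{-\beta}\ge(1+c)\sum_{z<p\le y}p^{-\beta}\qquad\text{whenever}\quad|\beta-(1-\sigma)|\le\frac{(\log_3q)^2}{\log_2q}.
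\end{equation}
Then $\sum_mw(m)\Psi(x/m,z)\ge e^{-o(v)}\Psi(x,y)$.
\end{lemma}

\begin{proof}
On functions on $(0,x]$ which vanish on $(0,1)$, consider the nilpotent operators $T_pF(t)=F(t/p)$. Put
$$G(t)=\Psi(t,z),\qquad A=\sum_pw(p)T_p,\qquad B=\sum_{z<p\le y}T_p.$$
Polynomials in the $T_p$ with non-negative coefficients commute and preserve pointwise inequalities. For such polynomials $U_i,V_i$ it follows that
\begin{equation}\label{mult}
U_iG\le V_iG\ \text{ for all }i\quad\Longrightarrow\quad\Big(\prod_iU_i\Big)G\le\Big(\prod_iV_i\Big)G.
\end{equation}

Let $\alpha=\alpha(x,z)\ge1/2-o(1)$. By \eqref{upper}, $\sum_{k\ge2}T_p^kG\ll p^{-2\alpha}G$ for $p>z$. Moreover $\sum_{z<p\le z^2}p^{-2\alpha}=o(v)$. Indeed, this sum is $O(z^{-1/3})$ if $\alpha\ge2/3$, and otherwise it is at most $z^{o(1)}$ while $v\gg z^{1/3}/\log z$. So \eqref{mult} gives
\begin{gather*}
\Psi(x,y)=\prod_{z<p\le y}(1-T_p)^{-1}G(x)\le e^{o(v)}e^BG(x),\\
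e^AG(x)\le e^{o(v)}\prod_p(1+w(p)T_p)G(x)=e^{o(v)}\sum_mw(m)\Psi(x/m,z).
\end{gather*}
It remains to prove that $e^BG(x)\le e^{o(v)}e^AG(x)$.

Suppose first that $u\to\infty$. Let $U=\min(\sqrt u,\log_2q)$, so that $y/z=o(U)$. For $x^{1/U}\le t\le x$, put $\beta=\alpha(t/z^2,z)$. By \eqref{alpha}, $\beta=1-\sigma+O(\log_3q/\log_2q)$. By \eqref{local}, $G(t/p)\sim(z^2/p)^\beta G(t/z^2)$ uniformly for $z<p\le z^2$. Thus \eqref{linear} gives $BG(t)\le AG(t)$. For $z\le t<x^{1/U}$, \eqref{alpha} and \eqref{upper} give
$$BG(t)\ll\pi(y)z^{-\alpha(t,z)}G(t)\ll\frac{yv}{zU}G(t),$$
and $BG(t)=0$ for $t<z$. Hence $BG\le(A+\xi)G$ on all of $(0,x]$, for a number $0\le\xi=o(v)$. By \eqref{mult}, $B^kG\le(A+\xi)^kG$ for every $k$, and so $e^BG\le e^\xi e^AG$.

Now suppose that $u$ is bounded, so that $\beta=1$ is allowed in \eqref{linear}. For $p\asymp L$ we have $x/p\to\infty$, and Dickman's theorem gives $G(x/p)\sim\rho(u-1)x/p$, where $\rho$ is the Dickman function. Therefore $BG(x)\le AG(x)$. Since $G(t)\le t$ and $\sum_{z<p\le y}1/p\ll1/\log L$,
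$$e^BG(x)\le G(x)+BG(x)+O(x/\log^2L)\le e^AG(x)+O(x/\log^2L).$$
This suffices, because $e^AG(x)\ge G(x)\gg x$ and $v\gg1/\log L$.
\end{proof}

The last lemma is needed only for composite moduli. We use that $q$ has at most $\pi(2\log q)=o(\log q)$ distinct prime factors.

\begin{lemma}\label{coprime}
If $\sigma_0>0$, then $\Psi_q(t,z)\ge e^{-o(u)}\Psi(t,z)$ uniformly for $1\le t\le x$.
\end{lemma}

\begin{proof}
There are $N\asymp z/\log z$ primes in $(z/2,z]$ not dividing $q$, and an integer $n\le x$ is divisible by at most $2u$ of them. Hence $N\Psi_q(t/z,z)\le2u\Psi_q(t,z)$. Define $\beta$ by $z^{-\beta}=2u/N$, so that $z^{1-\beta}\asymp\log x$ and $\beta\to1-\sigma_0$. By iteration, $\Psi_q(t/d,z)\le zd^{-\beta}\Psi_q(t,z)$ for all $d\ge1$. Summing over the $d$ composed of primes dividing $q$, we get
$$\Psi(t,z)\le z\prod_{p\mid q}(1-p^{-\beta})^{-1}\Psi_q(t,z).$$
Here $\log z=o(u)$, and the logarithm of the product is
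$$\ll\sum_{p\le2\log q}p^{-\beta}\ll_{\sigma_0}\frac{(\log q)^{1-\beta}}{\log_2q}=o\Big(\frac{z^{1-\beta}}{\log z}\Big)=o(u).$$
This proves the lemma.
\end{proof}

\section{Resonance method and large character sums}

\subsection{Proof of Theorem \ref{main}}

We start with the resonance inequality. The $\ell^2$ grouping of the coefficients in its proof comes from \cite{BS,Gal}.

\begin{lemma}\label{resonance}
Let $\cP$ be a finite set of primes not dividing the integer $q$. For $p\in\cP$, let $g_p:\Z\to[0,1]$ satisfy $\sum_kg_p(k)^2=1$. Let $r$ be multiplicative, with $r(p^j)=\sum_kg_p(k)g_p(k+j)$ for $p\in\cP$ and $r(p^j)=0$ for $p\notin\cP$. Suppose that $0<\gamma<1$ and
\begin{equation}\label{budget}
\prod_{p\in\cP}\sum_kg_p(k)^{2-2\gamma}\le\frac{M^\gamma}{(4x)^2}.
\end{equation}
Then $|S_\chi(x)|\ge\sum_{n\le x}r(n)-1$ for at least $\phi(q)/(2xM)$ characters modulo $q$.
\end{lemma}

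\begin{proof}
For a rational number $a=\prod_{p\in\cP}p^{k_p}$, put $g(a)=\prod_pg_p(k_p)$. Since $\sum_ag(a)^2=1$, the set $\cA=\{a:g(a)^2\ge1/M\}$ has at most $M$ elements. Also
$$\sum_{a\notin\cA}g(a)^2\le M^{-\gamma}\sum_ag(a)^{2-2\gamma}\le(4x)^{-2}.$$
With $b$ running over the reduced classes modulo $q$, define
$$G(b)=\Big(\sum_{a\in\cA,\ a\equiv b}g(a)^2\Big)^{1/2},\qquad R(\chi)=\sum_bG(b)\chi(b).$$
Then $|R(\chi)|^2\le M$ and $\sum_\chi|R(\chi)|^2\le\phi(q)$. The mean of $\chi(n)|R(\chi)|^2$ over $\chi$ is non-negative for every $n$. If $r(n)>0$, it equals
$$\sum_bG(b)G(bn)\ge\sum_{a\in\cA,\ an\in\cA}g(a)g(an)\ge r(n)-\frac1{2x},$$
where both steps use the Cauchy--Schwarz inequality. Let $\Sigma=\sum_{n\le x}r(n)\ge1$, and let $N$ be the number of $\chi$ with $|S_\chi(x)|\ge\Sigma-1$. Then
$$\Sigma-\frac12\le\frac1{\phi(q)}\sum_\chi|S_\chi(x)||R(\chi)|^2\le\Sigma-1+\frac{NxM}{\phi(q)},$$
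which gives the result.
\end{proof}

Next we study $E$. It is convex, and $0\le E(\lambda)\le\lambda$. Taking $g$ constant on $\lceil\lambda\rceil$ consecutive integers gives $E(\lambda)\ge\lambda-\log\lambda-2$ for $\lambda\ge1$. We claim that
\begin{equation}\label{Ezero}
E(\lambda)\sim\frac{\lambda^2}{4\log(1/\lambda)}\qquad(\lambda\to0).
\end{equation}
For the lower bound, use the function with three consecutive values
\begin{equation}\label{three}
g=\big(\xi,\sqrt{1-2\xi^2},\xi\big),\qquad\tau(g)\sim2\xi,\qquad H(g)\sim2\xi^2\log(1/\xi^2)\qquad(\xi\to0),
\end{equation}
with $\xi=\lambda/(4\log(1/\lambda))$. For the upper bound, write $\max_kg(k)^2=1-m$. Then $H(g)\ge\max(m,m\log(1/m))$ and $\tau(g)\le\sqrt{2m}+m$. If $\lambda\tau(g)>H(g)$, this forces $m\le9\lambda^2$, and so
$$\lambda\tau(g)-H(g)\le\lambda\sqrt{2m}-(2+o(1))\,m\log(1/\lambda).$$
Maximizing over $m$ gives \eqref{Ezero}.

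Let $E'$ be the right derivative of $E$, and put
$$h(\lambda)=\lambda E'(\lambda)-E(\lambda),\qquad K(\sigma)=\frac\sigma{1-\sigma}\int_0^\infty E(t^{\sigma-1})\,dt,\qquad K(0)=1.$$

\begin{lemma}\label{profile}
The function $\kappa$ extends to a continuous non-decreasing function on $[0,1/2)$, and \eqref{values} holds. If $0\le\sigma<1/2$, $\theta,\eta>0$ and $\lambda(t)=(K(\sigma)t/\theta)^{\sigma-1}$, then
\begin{equation}\label{integrals}
\int_0^\infty h(\lambda(t))\,dt=\theta,\qquad\int_\eta^\infty E'(\lambda(t))\,t^{\sigma-1}dt\ge\int_\eta^{\theta\kappa(\sigma)}t^{\sigma-1}dt.
\end{equation}
Apart from \eqref{values}, the same holds for $\log I_0$ and the corresponding functions $h^*,K^*,\kappa^*$.
\end{lemma}

\begin{proof}
By convexity and the bounds above, $E'(\lambda)\ll\lambda$, and $0\le1-E'(\lambda)\ll(\log2\lambda)/\lambda$ for $\lambda\ge1$. The same is true of $\log I_0$. So $E'$ is the distribution function of a probability measure $\nu$ on $(0,\infty)$, for which $\log\xi$ and $\xi^{-s}$ $(0\le s<1)$ are integrable. We have
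$$E(\lambda)=\int(\lambda-\xi)_+\,d\nu(\xi),\qquad h(\lambda)=\int_{\xi\le\lambda}\xi\,d\nu(\xi).$$
With $s=\sigma/(1-\sigma)$, Fubini's theorem gives $K(\sigma)=\int\xi^{-s}d\nu$. Thus $\kappa(\sigma)=K(\sigma)^{1/s}$ is a power mean of $1/\xi$. It is therefore continuous and non-decreasing, with limit $\kappa(0)=\exp(-\int\log\xi\,d\nu)$.

The inequality $\xi\le\lambda(t)$ means $t\le t_\xi:=\theta\xi^{-1-s}/K(\sigma)$. Hence the first integral in \eqref{integrals} is $\int\xi t_\xi\,d\nu=\theta$. The second is at least $\int(\int_\eta^{t_\xi}t^{\sigma-1}dt)\,d\nu$. This has the stated value, since $\int t_\xi^\sigma\,d\nu=(\theta\kappa(\sigma))^\sigma$ if $\sigma>0$, and $\int\log t_\xi\,d\nu=\log(\theta\kappa(0))$ if $\sigma=0$.

As $\sigma\to1/2$, \eqref{Ezero} gives
$$K(\sigma)\sim\int_2^\infty\frac{t^{2\sigma-2}}{2\log t}\,dt\sim\frac12\log\frac1{1-2\sigma},$$
and $\kappa(\sigma)\sim K(\sigma)$ because $1/s=1+O(1-2\sigma)$.

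To bound $\kappa(0)$, we use truncations of $g(k)=\sqrt{\tanh a}\,e^{-a|k|}$, where $a>0$. For this function $\tau=1/\cosh a$ and $H=\log\coth a+2a/\sinh2a$, so that
$$\Lambda:=\frac{dH}{d\tau}=\frac a{\sinh a}\Big(2+\frac1{\sinh^2a}\Big)=\frac{a\tau(2-\tau^2)}{(1-\tau^2)^{3/2}}.$$
This increases with $\tau$, whence $E(\lambda)\ge\int_0^1(\lambda-\Lambda)_+d\tau$. It follows as above that
$$\kappa(\sigma)\ge\Big(\int_0^1\Lambda^{-s}d\tau\Big)^{1/s}\ge\exp\Big(-\int_0^1\log\Lambda\,d\tau\Big).$$
Differentiating $\int_0^1a^s\,d\tau=2\Gamma(s+1)L(s,\chi_{-4})$ at $s=0$ gives
$$\int_0^1\log a\,d\tau=\Gamma'(1)+\log\frac{\Gamma(1/4)^4}{8\pi^2}=0.20597\ldots.$$
The other factors of $\Lambda$ contribute $2\sqrt2\log(1+\sqrt2)-3\log2=0.41345\ldots$. Hence $\kappa(0)\ge e^{-0.6195}>0.538$.
\end{proof}

We can now prove the theorem, with the conventions of Section 2. Fix $\delta>0$ and put $\theta_j=\theta+j\delta$, where $\theta_4<1$. Let $y=\theta_1\kappa(\sigma)L$, and let $\eta$ be small in terms of $\theta$ and $\delta$. We first find $P$ and $g_p\in\cG$ for $z<p\le P$, with all non-zero values at least $1/\log q$, such that
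\begin{equation}\label{entropy}
\sum_{z<p\le P}H(g_p)\le\theta_3\log q
\end{equation}
and such that $w(p)=\tau(g_p)$ satisfies the hypotheses of Lemma \ref{compare}.

\emph{The case $\sigma_0<1/2$.} Let $\lambda>0$ be a point where $E$ is differentiable, and take a sequence of $g$ with $\lambda\tau(g)-H(g)\to E(\lambda)$. Every limit point of $\tau(g)$ is the slope of a supporting line of $E$ at $\lambda$. Hence $\tau(g)\to E'(\lambda)$ and $H(g)\to h(\lambda)$.

Apply \eqref{integrals} with $\sigma_0$ and $\theta_2$. Truncate the integrals at a large $B$, and approximate them by Riemann sums at points of differentiability, as we may since $E'$ and $h$ are monotone. We obtain a step function $t\mapsto g^{(t)}\in\cG$ on $[\eta,B]$, independent of $q$, with
$$\int_\eta^BH(g^{(t)})\,dt<\theta_3,\qquad\int_\eta^B\tau(g^{(t)})\,t^{\sigma_0-1}dt>\int_\eta^{\theta_1\kappa(\sigma_0)}t^{\sigma_0-1}dt.$$
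Take $P=BL$ and $g_p=g^{(p/L)}$. Since $L/\log L\sim\log q$, the prime number theorem gives \eqref{entropy} and \eqref{linear}.

\emph{The case $\sigma_0=1/2$.} Let $D=1/(1-2\sigma)$, so that $D\to\infty$ and $D\le\log_2q$. Put $P=L\exp(D/\log^3D)=L^{1+o(1)}$. For $z<p\le DL$, let $g_p$ be supported on one point. For $DL<p\le P$, take \eqref{three} with
$$\xi=\Big(\frac{\theta_2}{2\log D}\Big)^{1/2}\frac1{\sqrt t\log t},\qquad t=\frac pL.$$
Then $H(g_p)\sim\theta_2/(t\log t\log D)$ uniformly. As $\int_D^{P/L}dt/(t\log t)\sim\log D$, we get \eqref{entropy}. The exponents in \eqref{linear} satisfy $\beta-1/2\ll(\log D)^2/D$, so $t^{-\beta}\sim t^{-1/2}$ for $\eta\le t\le P/L$. After division by $L^{-\beta}\log q$, the two sums in \eqref{linear} are therefore asymptotic to
$$\sqrt{2\theta_2\log D}\qquad\text{and}\qquad2\sqrt{y/L}\sim\sqrt{2\theta_1\log D}.$$
Thus \eqref{linear} holds.

\emph{Conclusion.} For $p\le z$, put $t_p=e^{-p/L}$, and let $g_p(k)=(1-t_p^2)^{1/2}t_p^k$ for $k\ge0$ and $g_p(k)=0$ for $k<0$. Then $r(p^j)=e^{-jp/L}$. Let $\gamma=(\log q)^{-1/4}$. Since $1-t_p^{2-2\gamma}\ge(1-\gamma)(1-t_p^2)$ and $1-t_p^2\ge p/L$, we have $\sum_kg_p(k)^{2-2\gamma}\le(e^2L/p)^\gamma$. Moreover
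$$\sum_{p\le z}\log(e^2L/p)\ll\eta\log(1/\eta)\log q.$$
For $z<p\le P$, the lower bound on the non-zero values of $g_p$ gives
$$\sum_kg_p(k)^{2-2\gamma}\le1+(1+o(1))\gamma H(g_p).$$
As $\log x=o(\gamma\log q)$, \eqref{entropy} shows that \eqref{budget} holds with $M=q^{\theta_4}$ if $\eta$ is small.

Lemma \ref{small} (with $\eta$ for $\delta$), Lemma \ref{compare} and Lemma \ref{growth} give, again for small $\eta$,
\begin{equation}\label{chain}
\sum_{n\le x}r(n)\ge\sum_mw(m)\Psi(x/m,z;r)\ge e^{-O(\eta v)}\Psi(x,y)\ge e^{c_0\delta v/2}\,\Psi(x,\theta\kappa(\sigma)L).
\end{equation}
The right side exceeds $\Psi(x,\theta\kappa(\sigma)L)+1$, because $v\,\Psi(x,\theta\kappa(\sigma)L)\gg L/\log L$. By Lemma \ref{resonance}, at least $q^{1-\theta_4-o(1)}$ characters satisfy $|S_\chi(x)|\ge\Psi(x,\theta\kappa(\sigma)L)$. Since $\delta$ is arbitrary, this is the second assertion of the theorem. At most one of these characters is principal, so the first assertion follows on letting $\theta\to1$. \qed

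\subsection{Proof of Corollaries \ref{half} and \ref{edge}}

If Corollary \ref{half} were false, there would be a sequence of counterexamples with $q\to\infty$ and $x/L\to\infty$. This contradicts Theorem \ref{main}, since $\kappa(\sigma)>0.538$. In Corollary \ref{edge} we have $1-2\sigma=2/\log_2q$, so $\kappa(\sigma)\sim\frac12\log_3q$ by \eqref{values}. \qed

\subsection{Proof of Theorem \ref{allq}}

Now $\sigma_0>0$ and $v\asymp_\epsilon u$. We use the same functions $g_p$, omitting the primes dividing $q$. Condition \eqref{budget} still holds, since each factor is at least $1$. The left side of \eqref{linear} loses $o(z^{-\beta}\log q)$, while the right side is $\gg\eta z^{-\beta}\log q$. So \eqref{linear} still holds with a smaller $c$.

For $p\le z$ we have $p/L\le\eta\log p/\log z$. Hence $r(n)\ge e^{-2\eta u}$ for all $n\in\cS(x,z)$ coprime to $q$. Lemma \ref{coprime} then gives $\Psi(t,z;r)\ge e^{-3\eta u}\Psi(t,z)$ for $1\le t\le x$. This replaces Lemma \ref{small} in \eqref{chain}, provided that $\eta$ is also small in terms of $\epsilon$. As $\phi(q)=q^{1-o(1)}$, the proof ends as before. \qed

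\subsection{Proof of Theorem \ref{freq}}

Here $\ell=\log Q$ and $L=\ell\log\ell$, and we use Section 2 with $Q$ in place of $q$. Choose a prime $q\in(Q,2Q]$ uniformly at random, and then $\chi$ modulo $q$ uniformly at random. Let $f$ be completely multiplicative, with the $f(p)$ independent and uniform on the unit circle. If $m\ne n$, then $m-n$ has at most $\log(mn)/\ell$ prime factors above $Q$. So any series $V(\chi)=\sum c_{m,n}\chi(m)\overline\chi(n)$ over $x$-friable $m,n$ satisfies
\begin{equation}\label{transfer}
\E V(\chi)=\E V(f)+O\Big(\frac1Q\sum_{m,n}|c_{m,n}|\log mn\Big).
\end{equation}
This way of averaging over $q$ is also used in \cite{DZZ}. We combine it with truncated exponentials on blocks of primes, in the manner of \cite{Harper,RS}.

\emph{Blocks of primes.} Fix $\sigma<\sigma'<1/2$ and $b>0$, and let $\alpha=1-\sigma+o(1)$ depend only on $Q$. Put $Y=bL$ and $\lambda_p=(Y/p)^\alpha$. Let $\cP_0$ be the set of primes up to $Y$, and for $j\ge1$ let $\cP_j$ be the set of primes $p\le x$ in $(e^{j-1}Y,e^jY]$. For a complex $s$ with $\re s\ge\alpha$, put
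$$F_j(\chi)=Y^\alpha\re\sum_{p\in\cP_j}\frac{\chi(p)}{p^s},\qquad M_j=\sum_{p\in\cP_j}\lambda_p,\qquad V_j=\sum_{p\in\cP_j}\lambda_p^2.$$
Chebyshev's bound gives $M_j\ll_\sigma b\ell e^{j(1-\alpha)}$ for $j\ge0$, and $V_j\ll b\ell e^{j(1-2\alpha)}$ for $j\ge1$. Let $t_j=\ell/(10j^3)$. If $b\le b_0(\sigma,\sigma')$, as we assume from now on, then
\begin{equation}\label{sizes}
M_0\le\frac\ell{100},\qquad M_j\le\frac{t_je^{j\sigma'}}{10},\qquad V_j\le\frac{t_j^2}\ell e^{-j(1-2\sigma')}\qquad(j\ge1).
\end{equation}
Only $j\le\log x=o(\ell)$ occur. For $j\ge1$ and $k=\lfloor\ell/j\rfloor$, \eqref{transfer} gives $\E F_j(\chi)^{2k}\le k!V_j^k+Q^{-1+o(1)}M_j^{2k}$. By \eqref{sizes} and Markov's inequality, uniformly in $s$,
\begin{equation}\label{tails}
\mathbb P\big(|F_j(\chi)|>t_j\text{ for some }j\ge1\big)\le Q^{2\sigma'-1+o(1)}.
\end{equation}

Let $e_k(t)=\sum_{i=0}^kt^i/i!$ with $k$ even. This polynomial is positive on the real line, and $e_k(t)\ge e^t/2$ for $t\le k/2$. Indeed, this follows from Taylor's formula if $t\le0$, and from Markov's inequality for the Poisson law if $t>0$. Fix a large $J$, put $k_j=2\lceil t_j\rceil$, and define
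$$W=e^{F_0}\prod_{j=1}^Je_{k_j}(F_j),\qquad Z=\prod_{p\le e^JY}I_0(\lambda_p)\geq 1.$$
The $F_j(f)$ are independent and symmetric, and $I_0$ is increasing, so $\E W(f)\le Z$. By \eqref{sizes}, the absolute values of the coefficients of $W$ add up to at most
\begin{equation}\label{norm}
e^{M_0}\prod_{j=1}^Je_{k_j}(M_j)\le\exp\Big(M_0+\sum_{j=1}^J\big(jk_j+e^{-j}M_j\big)\Big)\le Q^{0.36}.
\end{equation}
The weight $\log mn$ multiplies this bound by at most $(M_0+\sum k_j)\log x=Q^{o(1)}$. Thus \eqref{transfer} gives
\begin{equation}\label{meanW}
\E W(\chi)=\E W(f)+O(Q^{-1/2}).
\end{equation}

\emph{The upper bounds.} Fix $c>0$, let $\alpha=\alpha(x,cL)$, and suppose that $|S_\chi(x)|\ge\Psi(x,cL)$. Apply Perron's formula on $\re s=1+1/\log x$, truncated at height $x$, and move the contour to $\re s=\alpha$. We get
$$|S_\chi(x)|\ll x^\alpha(\log x)\max_{\alpha\le\re s\le2,\ |\im s|\le x}\ \prod_{p\le x}|1-\chi(p)p^{-s}|^{-1}.$$
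By \eqref{saddle}, $\re\sum_{p\le x}\chi(p)p^{-s}\ge(1-o(1))u$ for some $s$ in this rectangle. We may take $s$ in a fixed grid of mesh $x^{-2}$, which has $Q^{o(1)}$ points. Also $Y^\alpha u\sim b^{1-\sigma}c^\sigma\ell/\sigma$ by \eqref{saddle}. Hence, at some point of the grid,
\begin{equation}\label{large}
\sum_{j\ge0}F_j(\chi)\ge\Big(\frac{b^{1-\sigma}c^\sigma}\sigma-o(1)\Big)\ell.
\end{equation}

Outside the event in \eqref{tails}, the left side of \eqref{large} is at most $\ell$. Take $2\sigma'<2\sigma+\epsilon$, $b=b_0$, and $c=C$ large. Then $|S_\chi(x)|\ge\Psi(x,CL)$ has probability at most $Q^{2\sigma'-1+o(1)}$, and Markov's inequality over $q$ gives \eqref{thin}.

For \eqref{exact}, take $\sigma'=(1+2\sigma)/4$ and $\theta^*=\min(b_0K^*(\sigma),1-2\sigma')$. Let $c=\theta\kappa^*(\sigma)$ and $b=\theta/K^*(\sigma)$, so that $b^{1-\sigma}c^\sigma=\theta$. By the prime number theorem,
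$$\log Z\le(1+o(1))\,b\ell\int_0^\infty\log I_0(t^{\sigma-1})\,dt=\Big(\frac\theta\sigma-\theta+o(1)\Big)\ell.$$
Outside the event in \eqref{tails}, inequality \eqref{large} implies $W(\chi)\ge Q^{\theta/\sigma-J^{-2}-o(1)}$. By \eqref{meanW}, this has probability at most $Q^{-\theta+J^{-2}+o(1)}$. Now sum over the grid, take $J$ large, and recall that $\theta<1-2\sigma'$. Markov's inequality over $q$ gives the upper bound in \eqref{exact}.

\emph{The lower bound.} Let $\theta_j=\theta+j\delta$, where $0<\delta<\epsilon/4$ and $\theta_2<\theta^*$. Take $s=\alpha=1-\sigma$ and $b=\theta_2/K^*(\sigma)$, and put $F=\sum_{j=0}^JF_j$. Since $I_0(2\lambda)\le e^{\lambda^2}$ and $V_j\le k_j/20$,
$$\E\big|e_{k_j}(F_j(f))-e^{F_j(f)}\big|\le2^{-k_j}\E e^{2|F_j(f)|}\le2^{1-k_j}e^{V_j}\le2e^{-k_j/2}\qquad(j\geq 1).$$
By independence, there is $\delta_1=\delta_1(J)>0$ with
\begin{equation}\label{approx}
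\E|W(f)-e^{F(f)}|\le Q^{-\delta_1}Z.
\end{equation}
Let $\E_q$ denote the mean over the characters modulo a given $q$. All coefficients of $W$ are now non-negative. So for every $q$ and every $n\le x$,
\begin{equation}\label{twist}
\E_q\chi(n)W(\chi)\ge\E f(n)W(f)\ge Z\big(r(n)-Q^{-\delta_1}\big),
\end{equation}
where $r$ is multiplicative, with $r(p^k)=I_k(\lambda_p)/I_0(\lambda_p)$ for $p\le e^JY$ and $r(p^k)=0$ otherwise.

The standard relations $I_{k-1}=I_{k+1}+(2k/\lambda)I_k$ and $I_{k+1}\le I_k$ give $r(p^k)\ge\exp(-2k^2/\lambda_p)$ for $p\le e^JY$. So Lemma \ref{small} applies with the parameter $2\sqrt{\eta/b}$, where we fix $\eta$ small in terms of $b$, $\theta$ and $\delta$. Since $(\log I_0)'=I_1/I_0$, \eqref{integrals} shows that for large $J$ Lemma \ref{compare} applies with $w(p)=r(p)$ and $y=\theta_1\kappa^*(\sigma)L$. As in \eqref{chain}, and since $v\to\infty$, we obtain
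\begin{equation}\label{sumr}
\sum_{n\le x}r(n)\ge3\Psi^*,\qquad\text{where }\Psi^*=\Psi(x,\theta\kappa^*(\sigma)L).
\end{equation}

It remains to show that the mass of $W$ is spread over many characters. For $0\le j\le J$, let $\mu_j=\sum_{p\in\cP_j}\lambda_pr(p)\asymp\ell$. From here on, constants may depend on $b$ and $J$. Fix $\xi>0$ with $(J+1)\xi\le\delta$ and $\xi\ell\le\min_j\mu_j$. Call $\chi$ \emph{bad} if $|F_j(\chi)-\mu_j|>\xi\ell$ for some $j\le J$. If $\chi$ is not bad, then $F_j(\chi)\ge0$ for all $j\le J$, and \eqref{integrals} gives
\begin{equation}\label{good}
W(\chi)\le e^{F(\chi)}\le Z\exp\Big(\sum_{p\le e^JY}h^*(\lambda_p)+\delta\ell\Big)\le ZQ^{\theta_3+o(1)}.
\end{equation}
Let $\gamma>0$ be fixed and so small that $e^{2\gamma M_j}\le Q^{\min(\delta_1,1/10)}$ for $j\le J$. By \eqref{transfer}, \eqref{norm} and \eqref{approx},
$$\E\,W(\chi)e^{\pm\gamma(F_j(\chi)-\mu_j)}\le\E\,e^{F(f)\pm\gamma(F_j(f)-\mu_j)}+O(Z)\ll Ze^{O(\gamma^2\ell)}.$$
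The last step is Taylor's formula for $\log I_0((1\pm\gamma)\lambda_p)$, together with $\lambda^2(\log I_0)''(\lambda)\ll1$. Taking $\gamma$ small in terms of $\xi$, we deduce that $\E\,W\mathbf 1_{\rm bad}\le ZQ^{-2\delta_2}$ for some $0<\delta_2<1/2$.

The difference $\E_qW(\chi)-\E W(f)$ is non-negative, and its mean over $q$ is $O(Q^{-1/2})$ by \eqref{meanW}. So all but $O(Q^{1-\delta_2})$ primes $q$ satisfy
$$\E_qW\le2Z,\qquad\E_qW\mathbf 1_{\rm bad}\le ZQ^{-\delta_2}.$$
For these primes, \eqref{twist}, \eqref{sumr} and \eqref{good} give
$$3\Psi^*-xQ^{-\delta_1}\le\frac{\E_q|S_\chi(x)|W(\chi)}Z\le2\Psi^*+xQ^{-\delta_2}+xQ^{\theta_3+o(1)}\frac{N_q(\theta\kappa^*(\sigma))}{q-1}.$$
Since $x=Q^{o(1)}$, we conclude that $N_q(\theta\kappa^*(\sigma))\ge Q^{1-\theta_3-o(1)}$. This is the lower bound in \eqref{exact}. \qed

\begin{thebibliography}{99}

\bibitem{AMM} C.~Aistleitner, K.~Mahatab and M.~Munsch. Extreme values of the Riemann zeta function on the 1-line. \emph{Int. Math. Res. Not.}, (22):6924--6932, 2019.

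\bibitem{BS} A.~Bondarenko and K.~Seip. Large greatest common divisor sums and extreme values of the Riemann zeta function. \emph{Duke Math. J.}, 166:1685--1701, 2017.

\bibitem{BTstat} R.~de la Bret\`eche and G.~Tenenbaum. Propri\'et\'es statistiques des entiers friables. \emph{Ramanujan J.}, 9:139--202, 2005.

\bibitem{Gal} R.~de la Bret\`eche and G.~Tenenbaum. Sommes de G\'al et applications. \emph{Proc. Lond. Math. Soc.}, 119:104--134, 2019.

\bibitem{DZZ} Z.~Dong, S.~Zhao and G.-L.~Zhou. Large values of short and long character sums at prescribed endpoints. Preprint, arXiv:2612.07525.

\bibitem{GS} A.~Granville and K.~Soundararajan. Large character sums. \emph{J. Amer. Math. Soc.}, 14:365--397, 2001.

\bibitem{GSzeta} A.~Granville and K.~Soundararajan. Extreme values of $|\zeta(1+it)|$. In \emph{The Riemann zeta function and related themes}, pages 65--80. Ramanujan Math. Soc., 2006.

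\bibitem{Harper} A.~J.~Harper. Sharp conditional bounds for moments of the Riemann zeta function. Preprint, arXiv:1305.4618.

\bibitem{HT} A.~Hildebrand and G.~Tenenbaum. On integers free of large prime factors. \emph{Trans. Amer. Math. Soc.}, 296:265--290, 1986.

\bibitem{Hough} B.~Hough. The resonance method for large character sums. \emph{Mathematika}, 59:87--118, 2013.

\bibitem{Lamzouri} Y.~Lamzouri. On the distribution of extreme values of zeta and $L$-functions in the strip $1/2<\sigma<1$. \emph{Int. Math. Res. Not.}, (23):5449--5503, 2011.

\bibitem{MRRW} R.~J.~McEliece, E.~R.~Rodemich, H.~Rumsey and L.~R.~Welch. New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities. \emph{IEEE Trans. Inform. Theory}, 23:157--166, 1977.

\bibitem{Munsch} M.~Munsch. The maximum size of short character sums. arXiv:1805.07163.

\bibitem{RS} M.~Radziwi\l\l\ and K.~Soundararajan. Moments and distribution of central $L$-values of quadratic twists of elliptic curves. \emph{Invent. Math.}, 202:1029--1068, 2015.

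\bibitem{Sound} K.~Soundararajan. Extreme values of zeta and $L$-functions. \emph{Math. Ann.}, 342:467--486, 2008.

\bibitem{Small} Small values of zeta and $L$-functions for $1/2<\sigma\le1$. Preprint, arXiv:2612.28127.

\end{thebibliography}

\end{document}
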